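\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\s}{\mathfrak s}
\newcommand{\spinc}{\ensuremath{\mathrm{Spin}^c}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\PD}{PD}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Concordance of parallel links]{Satellites, branched covers and concordance of parallel links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
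Let $P(K)$ consist of two untwisted parallel copies of a knot $K$. Ruberman and Strle conjectured that $P(K)$ is concordant to a split link only when $K$ is slice, and proved that this hypothesis forces several numerical invariants of $K$ to be zero. We draw stronger conclusions from it. Every satellite of $K$ is concordant to its pattern plus a multiple of $K$; the branched covers of odd prime power order bound rational homology balls; the $d$-invariants of every prime power branched cover vanish on a metabolizer; and the involutive knot Floer complex is locally trivial. The last three statements also hold if the Bing double of $K$ is slice. The conjecture follows for connected sums of two-bridge knots. In general it remains open.
\end{abstract}
\maketitle

\section{Introduction}

It is an old problem to decide how much of the concordance class of a link can be read from its components. Milnor's invariants detect many links that are not concordant to split links, but they vanish on boundary links. Among boundary links the simplest test case is the parallel link $P(K)$, formed by a knot $K$ and its untwisted longitude. If $K$ is slice then so is $P(K)$. In the other direction, Kawauchi~\cite{kawauchi} proved that $K$ is algebraically slice whenever $P(K)$ is concordant to a split link.

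Ruberman and Strle~\cite{rs} conjectured that such a knot is in fact slice. Their main theorem says that if $P(K)$ is smoothly concordant to a split link, then $\tau(K)$, $s(K)$ and $\delta_{2^n}(K)$ are zero, and the Dehn surgeries on $K$ have the $d$-invariants of the surgeries on the unknot. By a theorem of Hom~\cite{hom}, it follows that $CFK^\infty(K)$ is trivial up to acyclic summands. To our knowledge these are the strongest smooth restrictions in the literature. They also observed that $K\# K^r$ must be slice, where $K^r$ is the reverse of $K$. So a reversible counterexample would have order two, and their invariants say little about such knots: all of them vanish on every negative amphichiral knot (see Section~\ref{S:two}). Here we find restrictions that do apply to knots of order two.

We need some notation for the statement. The unknot is $\OO$, and $M_q(L)$ is the $q$-fold cyclic cover of $S^3$ branched along $L$. For a prime power $q$, the manifold $M_q(K)$ has a unique \spinc\ structure $\s_0$ fixed by the covering transformations. A \emph{metabolizer} is a subgroup of $H_1(M_q(K))$ that equals its own annihilator under the linking form.

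\begin{definition}
A \emph{pattern} is an oriented link $Q=(Q_1,\dots,Q_k)$ in $S^1\times D^2$. Its winding numbers are the classes $w_i=[Q_i]\in\Z$, and $Q(K)$ is the untwisted satellite with companion $K$. For a $k$-component link $L$, we write $L\#(J_1\sqcup\dots\sqcup J_k)$ for the result of tying the knot $J_i$ into the $i$th component for each $i$.
\end{definition}

\begin{thm}\label{T:main}
Suppose that $P(K)$ is smoothly concordant to a split link. Then the following hold.
\begin{enumerate}
\item For every pattern $Q$, the link $Q(K)$ is smoothly concordant to $Q(\OO)\#(w_1K\sqcup\dots\sqcup w_kK)$. In particular, the Bing double and the untwisted Whitehead doubles of $K$ are slice.
\item If $q$ is a power of an odd prime $p$, then $M_q(K)$ bounds a smooth $\Z_p$-homology ball.
\item For every prime power $q$ there is a metabolizer $G\subset H_1(M_q(K))$, invariant under the covering transformations, with
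\[
d(M_q(K),\s_0+x)=0\quad\text{for all }x\in G.
\]
\item The involutive knot Floer complex $(CFK^\infty(K),\iota_K)$ is locally equivalent to that of the unknot.
\end{enumerate}
\end{thm}

This contains the theorem of~\cite{rs}. A trivial pattern in (1) gives the sliceness of $K\#K^r$, and hence $s(K)=0$. The case $x=0$ of (3) gives $\delta_{2^n}(K)=0$. Part (4) gives the statements about $\tau$ and surgeries even when the involution is ignored. With the involution it gives $\underline V_0(K)=\overline V_0(K)=0$, and by~\cite[Proposition~1.7]{hhsz} the involutive correction terms of all nonzero surgeries agree with those for the unknot. Part (3) is the full $d$-invariant condition that a slice disk imposes on a branched cover~\cite{jn,grs}.

Part (1) comes from an elementary observation about string links. It is equivalent to the hypothesis, as one sees by taking $Q=P$, and it shows that a counterexample to the conjecture would be a non-slice knot with slice Whitehead double; compare~\cite[Problem~1.38]{kirby}. It does not by itself dispose of invariants of order two, since the Arf invariant of \emph{every} knot obeys the formula in (1). The main work is in (3) and (4), each of which rests on a finiteness argument. For (3) we compare an infinite tower of covers of a single concordance. For (4) we trap the complex of $K$ between the complexes of unknots in $S^3_{1}(K)$ and $S^3_{-1}(K)$.

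Combining part (3) with computations of Hedden, Kim and Livingston \cite{hkl} gives examples that the earlier invariants miss. Write $B(K)$ for the Bing double of $K$.

\begin{thm}\label{T:examples}
There are infinitely many concordance classes of topologically slice knots $K$ such that
\begin{enumerate}
\item all the invariants in~\cite[Theorem~1]{rs} vanish on $K$;
\item $P(K)$ is not smoothly concordant to a split link;
\item $B(K)$ is not smoothly slice.
\end{enumerate}
\end{thm}

It is likewise conjectured that $B(K)$ is slice only when $K$ is. A knot with slice Bing double is known to be algebraically slice, with vanishing $\tau$ and $\delta$~\cite{clr} and with trivial normalized $d$-invariants of surgeries~\cite[Corollary~4]{rs}; see~\cite{cimasoni,ck,chl} for further restrictions. Call two links \emph{$p$-concordant} if they are concordant in a $\Z_p$-homology cobordism from $S^3$ to itself, and call a link \emph{$p$-slice} if it bounds disjoint disks in a $\Z_p$-homology ball. For these relations the two problems coincide. The forward implication below is due, for $p=2$, to Ruberman and Strle~\cite[Theorem~3]{rs}.

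\begin{thm}\label{T:bing}
For each prime $p$, the link $B(K)$ is $p$-slice if and only if $P(K)$ is $p$-concordant to a split link. If $B(K)$ is smoothly slice, then conclusions \textup{(2)--(4)} of Theorem~\ref{T:main} hold.
\end{thm}

Together with Lisca's work~\cite{lisca1,lisca2}, this settles both conjectures on the subgroup generated by two-bridge knots.

\begin{cor}\label{C:bridge}
For a connected sum $K$ of two-bridge knots, the following are equivalent in the smooth category: $K$ is slice; $P(K)$ is concordant to a split link; $B(K)$ is slice.
\end{cor}

We do not prove the conjecture for general knots. We also do not know whether part (2) of Theorem~\ref{T:main} holds for $p=2$.

\section{Preliminaries}

Manifolds and concordances are smooth and oriented, $\Z_n$ means $\Z/n\Z$, and $-K$ is the concordance inverse of $K$. Local knots can be carried along a concordance, so the concordance class of $L\#(J_1\sqcup\dots\sqcup J_k)$ depends only on the classes of $L$ and the $J_i$. The Seifert framings at the two ends of a concordance extend over its annuli. Both remarks apply to $p$-concordances as well.

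\subsection{Branched covers and $d$-invariants}\label{S:covers}
We use two standard facts about cyclic covers of order a power of $p$ (see~\cite{cg,ck}). The cover of a $\Z_p$-homology sphere branched along a knot is a $\Z_p$-homology sphere. The cover of a $\Z_p$-homology cobordism branched along a concordance is a $\Z_p$-homology cobordism; similarly, the cover of a $\Z_p$-homology ball branched along a disk is a $\Z_p$-homology ball. Also, $H_1(M_n(K))$ is generated by $2g(K)$ elements for every $n$, by Seifert's presentation~\cite{seifert}.

Suppose a finite $p$-group acts on a compact manifold $W$ of dimension three or four, preserving orientation, and that $H^2(W)$ is finite of order prime to $p$. Then it fixes a \spinc\ structure, since the number of these is prime to $p$. On $M_q(K)$ the fixed structure $\s_0$ is unique, because the transfer shows that an invariant class in $H^2(M_q(K))$ is killed by $q$. We let $H_1$ act on \spinc\ structures on a closed $3$-manifold through Poincar\'e duality.

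The $d$-invariant is additive under connected sum, changes sign with orientation, and is invariant under \spinc\ rational homology cobordism~\cite{os}. Combined with the duality argument of~\cite{cg}, this gives the following. We sum $d$ over the components of a disconnected manifold.

\begin{lemma}\label{L:half}
Let $W$ be a rational homology cobordism between rational homology spheres, and let $R$ be the kernel of $H_1(\partial W)\to H_1(W)$. Then $R=R^\perp$, and $d(\partial W,\s|_{\partial W}+x)=0$ for every \spinc\ structure $\s$ on $W$ and every $x\in R$. \qed
\end{lemma}

Modulo $2\Z$, the invariant $d(Y,\s)$ equals $(c_1^2-\sigma)/4$ for any \spinc\ filling of $(Y,\s)$ \cite[Theorem~1.2]{os}. Applying this to a simply connected filling gives
\begin{equation}\label{E:link}
\begin{split}
d(Y,\s+x+y)&-d(Y,\s+x)-d(Y,\s+y)+d(Y,\s)\\
&\equiv \pm2\lk(x,y) \pmod{2\Z}.
\end{split}
\end{equation}

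\subsection{Involutive Heegaard Floer invariants}\label{S:inv}
Let $\F=\Z_2$ and $\RR=\F[U,V]$. The knot Floer complex of a knot $J$ in an integral homology sphere $Y$ can be viewed as a finitely generated, free, bigraded complex $\CC(Y,J)$ over $\RR$. Setting $(U,V)=(0,1)$ or $(1,0)$ gives $\widehat{CF}(Y)$, graded by the first or second grading respectively. After $U$ and $V$ are inverted, the homology is free of rank one. There is a chain homotopy equivalence $\iota_J$ of $\CC(Y,J)$ that is skew: it exchanges $U$ with $V$ and exchanges the two gradings~\cite{hm,zsum}. For the unknot in $S^3$ the complex is $\RR$, with $\iota_\OO(1)=1$.

A \emph{local map} $\CC(Y,J)\to\CC(Y',J')$ is an $\RR$-linear chain map that preserves both gradings, commutes with $\iota$ up to a skew homotopy, and induces an isomorphism on homology after $U$ and $V$ are inverted. We write $(Y,J)\le(Y',J')$ if one exists. We write $(Y,J)\sim(Y',J')$, and speak of \emph{local equivalence}, if there are local maps both ways.

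The next lemma is Zemke's argument for concordances~\cite[Theorem~1.5]{zsum}, with a different \spinc\ structure.

\begin{lemma}\label{L:local}
Let $W$ be a cobordism from $Y$ to $Y'$ with $b_1(W)=b_2^+(W)=0$, containing an annulus $S$ from $J$ to $J'$. Suppose there is a \spinc\ structure $\s$ on $W$ with $c_1(\s)=\PD[S]$ and $c_1(\s)^2=-b_2(W)$. Then $(Y,J)\le(Y',J')$.
\end{lemma}

\begin{proof}
Divide $S$ into two strips running from $J$ to $J'$, and let $F$ be the link cobordism map~\cite{zfun} for this decoration and for $\s$. By~\cite[Theorem~1.4]{zgr}, $F$ shifts the two gradings by
\[
\tfrac14\bigl(c_1(\mathfrak t)^2-2\chi(W)-3\sigma(W)\bigr),
\]
where $\mathfrak t=\s$ and $\mathfrak t=\s-\PD[S]=\bar\s$ respectively. Since $\chi(W)=-\sigma(W)=b_2(W)$, both shifts are zero. Setting $V=1$ turns $F$ into the Ozsv\'ath--Szab\'o map of $(W,\s)$ \cite[\S14]{zfun}, which is an isomorphism on $HF^\infty$ \cite[proof of Theorem~9.6]{os}. By~\cite[Theorem~1.3]{zsum}, conjugation carries $F$ to the map for the \spinc\ structure $\bar\s+\PD[S]=\s$, with the two strips exchanged. A half twist along $S$ exchanges them back. As $\iota$ is conjugation followed by a half twist, $F$ commutes with $\iota$ up to homotopy.
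\end{proof}

If $W$ is a $\Z_2$-homology cobordism, every class in $H^2(W)$ is the first Chern class of a \spinc\ structure. The lemma then applies in both directions, so knots that are concordant in $W$ are locally equivalent.

Closed homology spheres have an analogous involution $\iota$ on $CF^-(Y)$, with its own notion of local equivalence and with correction terms $\dl\le d\le\du$~\cite{hm}. The local equivalence classes form a group, and $Y\mapsto(CF^-(Y),\iota)$ is additive and invariant under $\Z_2$-homology cobordism~\cite{hmz}. The class of $Y$ is trivial if $\dl(Y)=\du(Y)=0$. Indeed, $\dl(Y)=0$ provides a non-torsion, $\iota$-invariant homology class in the grading of the generator for $S^3$ \cite[Lemma~2.12]{hmz}, hence a local map from the trivial complex. The equality $\dl(-Y)=-\du(Y)=0$ gives the opposite map by duality.

\begin{lemma}\label{L:unknot}
For the unknot in $Y$ we have $\CC(Y,\OO)\simeq CF^-(Y)\otimes_{\F[UV]}\RR$, and $\iota_\OO$ is the skew extension of the involution on $CF^-(Y)$. Consequently $(Y,\OO)\sim(Y',\OO)$ whenever $Y$ and $Y'$ are locally equivalent.
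\end{lemma}

\begin{proof}
Take $\OO$ to be a round circle in a small ball $B$ about the basepoint. Choose a Heegaard surface meeting $B$ in a flat disk containing the axis of $\OO$, with compressing disks that miss $B$. The two basepoints on $\OO$ lie in one region of the diagram, which identifies the complex. For the half twist defining $\iota_\OO$, use the rotation of $B$ through $\pi$ about the axis, tapered to the identity outside $B$. It carries the conjugate diagram to one that agrees with the original diagram in $B$, so the two are related by Heegaard moves away from $B$. The rotation is isotopic to the identity relative to the center of $B$, so the same moves compute $\iota$.
\end{proof}

\subsection{A lemma on Laurent polynomials}
The following will let us pass from many copies of a branched cover to a single copy. Put $\Lambda=\Z[t^{\pm1}]$.

\begin{lemma}\label{L:algebra}
Let $H$ be a finite abelian group and $f\colon H\to\R$ a function with $f(0)=0$. Let $A$ be a finitely generated $\Lambda$-module and $j\colon H[t^{\pm1}]\to A$ a $\Lambda$-homomorphism, with reduction $j_m\colon H^m\to A/(t^m-1)A$ modulo $t^m-1$. Suppose there is a constant $c$ such that, for all large powers $m$ of a prime $p$,
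\begin{enumerate}
\item[(a)] $f(y_1)+\dots+f(y_m)=0$ whenever $(y_1,\dots,y_m)\in\ker j_m$, and
\item[(b)] $|\im j_m|\le c\,|H|^{m/2}$.
\end{enumerate}
Let $I_0$ be the largest finite submodule of $I=\im j$, and set
\[
G=\{\,y(1) : y\in H[t^{\pm1}],\ j(y)\in I_0\,\}\subset H.
\]
Then $f$ vanishes on $G$, and $|G|^2\ge|H|$.
\end{lemma}

\begin{proof}
The module $I_0$ exists because $\Lambda$ is Noetherian. Applying (a) with $m$ large shows that the values of $f$ on the coefficients of any element of $\ker j$ add up to zero.

Suppose $j(y)\in I_0$, and multiply by a power of $t$ so that $y=y_0+\dots+y_st^s$. Choose $e\geq1$ with $t^e=1$ on $I_0$. If $n$ is a multiple of $e|H|$, then $1+t+\dots+t^{n-1}$ annihilates $I_0$, so $(1+t+\dots+t^{n-1})y$ lies in $\ker j$. For $n>s$, this polynomial has $n-s$ middle coefficients equal to $y(1)$, and at most $2s$ other nonzero coefficients. Hence $(n-s)\,|f(y(1))|\le 2s\max|f|$. Letting $n\to\infty$ gives $f(y(1))=0$.

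To estimate $|G|$, let $\bar I=I/I_0$, so that $H/G\cong\bar I/(t-1)\bar I$. The module $\bar I$ is killed by $|H|$ and has no nonzero finite submodule. We claim that it has a finite filtration with quotients of the form $\Z_\ell[t^{\pm1}]$, for various primes $\ell$. Indeed, if $\ell$ divides the exponent of $\bar I$, the kernel of multiplication by $\ell$ is a torsion-free, hence free, module over $\Z_\ell[t^{\pm1}]$. The quotient by this kernel is isomorphic to the submodule $\ell\bar I$, and we can induct on the exponent. Multiplication by $t^m-1$ is injective on $\Z_\ell[t^{\pm1}]$, with cokernel of order $\ell^m$. Therefore
\[
|I/(t^m-1)I|\ \ge\ |\bar I/(t^m-1)\bar I|\ =\ |H/G|^m .
\]

On the other hand, the snake lemma gives an exact sequence
\[
\ker\bigl(t^m-1\colon A/I\to A/I\bigr)\longrightarrow I/(t^m-1)I\longrightarrow \im j_m\longrightarrow0 .
\]
As $m$ runs through the powers of $p$, the kernels on the left form an increasing chain of submodules. This chain stabilizes at a module annihilated by some $t^{m_0}-1$. That module is a finitely generated abelian group, say on $b$ generators, and its image in $I/(t^m-1)I$ has order at most $|H|^b$. So $|H/G|^m\le c\,|H|^{b+m/2}$ for arbitrarily large $m$, and $|H/G|^2\le|H|$.
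\end{proof}

\section{Concordance to split links}\label{S:split}

We now prove Theorem~\ref{T:main}. With Bing doubles in mind, we assume only that $P(K)$ is $p$-concordant to a split link for the relevant prime $p$. An ordinary concordance supplies this for every $p$.

Let $\kappa\subset D^2\times[0,1]$ be the knotted arc whose closure is $K$. Let $\alpha_n$ be the string link formed by $n$ untwisted parallel copies of $\kappa$. Let $\beta_n$ be the string link formed by $n$ copies of $\kappa$ placed side by side in disjoint cylinders. The first step uses the familiar fact that a string link with slice closure is slice (see~\cite{hl}).

\begin{lemma}\label{L:string}
If $P(K)$ is concordant to a split link, then $\alpha_n$ is concordant to $\beta_n$ for every $n$. The same holds for $p$-concordance.
\end{lemma}

\begin{proof}
Each component of the split link is concordant to $K$. Hence $P(K)\#(-K\sqcup-K)$ is concordant to a split link with slice components, and is slice. View the $4$-ball as $(D^2\times[0,1])\times[0,1]$. This link is the union of $\alpha_2$ in the top face, $\beta_2$ in the bottom face, and four vertical arcs. Its slice disks are therefore a concordance from $\beta_2$ to $\alpha_2$.

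Now replace the second disk by $n-1$ parallel copies. The framing of a slice disk restricts to the Seifert framing, so this gives a concordance from $\alpha_n$ to the string link consisting of $\kappa$ placed beside $\alpha_{n-1}$. Induction on $n$ completes the proof. For $p$-concordance, replace the $4$-ball by a $\Z_p$-homology ball with the same boundary.
\end{proof}

\begin{proposition}\label{P:satellite}
If $P(K)$ is concordant to a split link, then $K\#K^r$ is slice, and $Q(K)$ is concordant to $Q(\OO)\#(w_1K\sqcup\dots\sqcup w_kK)$ for every pattern $Q$. The same holds for $p$-concordance.
\end{proposition}

\begin{proof}
A thickened meridian disk of the solid torus meets $Q(\OO)$ in a trivial string link, say on $n$ strands. Replacing this string link by $\alpha_n$ produces $Q(K)$. Replacing it by $\beta_n$ ties $K$ into each strand that crosses the disk positively, and $K^r$ into each strand that crosses it negatively. By Lemma~\ref{L:string} the two results are concordant.

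Apply this first to a trivial circle in the solid torus that meets the disk twice. We find that $\OO$ is concordant to $K\#K^r$, so $K^r$ is concordant to $-K$. For a general pattern, the knots tied into the $i$th component therefore add up to $w_iK$ in concordance.
\end{proof}

This proves part (1) of Theorem~\ref{T:main}, since the Bing and untwisted Whitehead patterns have winding numbers zero and take $\OO$ to an unlink or unknot. Part (2) is the next result.

\begin{proposition}\label{P:odd}
Let $q$ be a power of an odd prime $p$. If $P(K)$ is $p$-concordant to a split link, then $M_q(K)$ bounds a $\Z_p$-homology ball.
\end{proposition}

\begin{proof}
Write $M=M_q(K)$, and orient the components of $P(K)$ in parallel. By Proposition~\ref{P:satellite} there is a $p$-concordance from $K\sqcup K$ to $P(K)$. Its $q$-fold cyclic branched cover $W$ is a $\Z_p$-homology cobordism from
\[
M_q(K\sqcup K)=M\#M\#(q-1)(S^1\times S^2)
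\]
to $M_q(P(K))$.

Let $\widetilde E$ be the $q$-fold cyclic cover of the exterior of $K$, so that $M=\widetilde E\cup(S^1\times D^2)$. A meridian of the solid torus containing $P(K)$ links $P(K)$ twice, and $2$ is a unit modulo $q$. A longitude has linking number zero. Hence
\[
M_q(P(K))=\widetilde E\cup(S^1\times F),
\]
where $F$ is the $q$-fold cyclic cover of $D^2$ branched at two points. This surface has genus $(q-1)/2$ and one boundary component, which is glued to $\widetilde E$ along the same curve as $\partial D^2$.

Relative to its boundary, $S^1\times F$ is obtained from $S^1\times D^2$ by $q-1$ integral surgeries. In genus one this is the description of $T^3$ as $0$-surgery on the Borromean rings, with a neighborhood of one surgery core removed. In general one repeats that construction over $(q-1)/2$ disjoint subdisks of $D^2$. So there is a cobordism from $M_q(P(K))$ to $M$ consisting of $q-1$ two-handles. Read backwards it also consists of two-handles, so its first homology with $\Z_p$ coefficients is zero. Thus the attaching circles generate $H_1(M_q(P(K));\Z_p)$.

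Form a cobordism $Z$ from $M\#M$ to $M$ by stacking $q-1$ one-handles, then $W$, and then these two-handles. We have $H_1(Z;\Z_p)=0$ and $\chi(Z)=0$, and both ends are $\Z_p$-homology spheres. By duality $Z$ is a $\Z_p$-homology cobordism. Cancelling $M$ in the $\Z_p$-homology cobordism group proves the proposition.
\end{proof}

For part (3) we replace $P(K)$ by the $(2,2)$ cable $P_1(K)$, whose branched covers are rational homology spheres. We keep the order of branching fixed along one component and let it grow along the other.

\begin{theorem}\label{T:metabolizer}
Let $q$ be a power of a prime $p$. If $P(K)$ is $p$-concordant to a split link, then $d(M_q(K),\s_0+x)=0$ for all $x$ in some metabolizer that is invariant under the covering transformations.
\end{theorem}

\begin{proof}
Write $M=M_q(K)$ and $H=H_1(M)$. By Proposition~\ref{P:satellite}, $K\#K^r$ is $p$-slice, so $M\#M$ bounds a $\Z_p$-homology ball over which the covering action extends. An invariant \spinc\ structure on the ball restricts to $\s_0\#\s_0$, and so $d(M,\s_0)=0$. We will apply Lemma~\ref{L:algebra} to the function $f(x)=d(M,\s_0+x)$.

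\smallskip
\emph{The covers.} Proposition~\ref{P:satellite} also gives a concordance $C_1\cup C_2$, in a $\Z_p$-homology cobordism $X$, from $P_1(\OO)\#(K\sqcup K)$ to $P_1(K)$. Here $P_1(\OO)$ is the Hopf link. Let $W$ be the $q$-fold cover of $X$ branched along $C_2$. Since the linking number is one, the preimage of $C_1$ in $W$ is a single annulus $\widetilde C_1$. Let $E$ be its exterior.

Choose an epimorphism $\pi_1(X-C_1)\to\Z$. It sends the meridian of $C_1$ to an integer $a$ prime to $p$. Its pullback to $\pi_1(E)$ is still onto, because $W\to X$ is totally ramified along $C_2$. Let $E_\infty$ and $E_m$ be the resulting infinite and $m$-fold cyclic covers of $E$. Then $A=H_1(E_\infty)$ is a finitely generated $\Lambda$-module.

From now on $m\ge q$ is a power of $p$. Then $E_m$ extends to the $m$-fold cover $W_m$ of $W$ branched along $\widetilde C_1$. This is a $\Z_p$-homology cobordism between $\Z_p$-homology spheres, and is a branched cover of $X$ with group $\Z_m\times\Z_q$. The Wang sequence reads
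\[
0\to A/(t^m-1)A\to H_1(E_m)\to\Z\to0 .
\]
The group $H_1(W_m)$ is the quotient of $H_1(E_m)$ by a meridian whose image in $\Z$ is $a\neq0$. Hence $A/(t^m-1)A$ injects into $H_1(W_m)$.

\smallskip
\emph{The boundary of $W_m$.} The $\Z_m\times\Z_q$ branched cover of the Hopf link is $S^3$. The local knot on the second component lifts to $m$ summands $M$, and the one on the first component lifts to $q$ summands $M_m(K)$. So the incoming boundary of $W_m$ is
\[
mM\ \#\ q\,M_m(K).
\]
The link $P_1(K)$ arises from the Hopf link by replacing a solid torus, whose core links each component once, with the exterior of $K$. This core maps to an element of order $m$ in $\Z_m\times\Z_q$. The outgoing boundary is therefore obtained from $S^3$ by replacing $q$ solid tori with $m$-fold cyclic covers of the exterior of $K$. By Mayer--Vietoris, its first homology is $H_1(M_m(K))^q$. Thus there is an orthogonal splitting
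\[
H_1(\partial W_m)=H^m\oplus T_m,\qquad T_m\cong H_1(M_m(K))^{2q}.
\]
The important point is that $T_m$ is generated by $b=4q\,g(K)$ elements, independently of $m$.

A ball around the local knot on the second component is covered in $E$ by a punctured copy of $M$. As $H$ is finite, this copy lifts to $E_\infty$, and its lifts define a map $j\colon H[t^{\pm1}]\to A$. By the injectivity noted above, the reduction $j_m$ has the same kernel as the map $H^m\to H_1(W_m)$ induced by inclusion. In other words, if $R$ is the kernel of $H_1(\partial W_m)\to H_1(W_m)$, then
\[
N:=\ker j_m=R\cap H^m .
\]

\smallskip
\emph{Condition \textup{(a)}.} Choose a \spinc\ structure $\s$ on $W_m$ fixed by $\Z_m\times\Z_q$. It restricts to $\s_0$ on each punctured copy of $M$. For $y=(y_1,\dots,y_m)\in N$, Lemma~\ref{L:half} shows that the $d$-invariant of $\partial W_m$ vanishes in both $\s$ and $\s+y$. Subtracting and using additivity gives $\sum f(y_i)=0$.

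\smallskip
\emph{Condition \textup{(b)}.} Let $N'$ be the projection of $R$ to $H^m$. Since $R=R^\perp$, the annihilator of $N'$ in $H^m$ is $N$. So $|N|\,|N'|=|H|^m$, and $|\im j_m|=|N'|$. The group
\[
N'/N\cong R/\bigl(N\oplus(R\cap T_m)\bigr)
\]
is isomorphic to a subquotient of $T_m$ and is killed by $|H|$. Its order is therefore at most $|H|^b$. Hence $|\im j_m|^2=|N|\,|N'|\,|N'/N|\le|H|^{m+b}$.

\smallskip
Lemma~\ref{L:algebra} now gives a subgroup $G$ with $f|_G=0$ and $|G|^2\ge|H|$. By~\eqref{E:link} the linking form vanishes on $G$, so $G$ is a metabolizer. Finally, the action of $\Z_q$ on $E$ lifts to $E_\infty$, commuting with $t$ and preserving each punctured copy of $M$. So $j$ is equivariant, and the definition of $G$ shows that $G$ is invariant.
\end{proof}

We turn to part (4). Put $Y_n=S^3_{1/n}(K)$, with $Y_0=S^3$. The longitude of $K$, viewed in $Y_n$, is a knot $K_n^*$ isotopic to the core of the surgery. We write $(Y,K)$ for a copy of $K$ lying in a ball in $Y$.

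\begin{proposition}\label{P:squeeze}
If $P(K)$ is $2$-concordant to a split link, then $(S^3,K)\sim(Y_1,\OO)$.
\end{proposition}

\begin{proof}
Start with a $2$-concordance $C_1\cup C_2$ from $K\sqcup K$ to $P(K)$. Surgery along $C_1$ with coefficient $1/n$ gives a $\Z_2$-homology cobordism in which
\begin{equation}\label{E:dual}
(Y_n,K)\ \text{ is concordant to }\ (Y_n,K_n^*).
\end{equation}
Surgery along both annuli shows, as in~\cite[Proposition~3.3]{rs}, that
\begin{equation}\label{E:add}
Y_m\#Y_n\ \text{ is $\Z_2$-homology cobordant to }\ Y_{m+n}.
\end{equation}

Consider the trace of $-1$ surgery on $K$, and remove a small ball centered on the cocore of the two-handle. This leaves a cobordism from $S^3$ to $Y_{-1}$ with intersection form $\langle-1\rangle$. The rest of the cocore is an annulus from $\OO$ to $K_{-1}^*$. Its Poincar\'e dual generates $H^2$, so is characteristic and has square $-1$. Thus Lemma~\ref{L:local} applies, and it still applies after summing with $Y_1\times[0,1]$ along an arc that misses the annulus. Using also \eqref{E:dual} and \eqref{E:add}, we obtain
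\[
(Y_1,\OO)\le(Y_1\#Y_{-1},K_{-1}^*)\sim(Y_1\#Y_{-1},K)\sim(S^3,K).
\]
In the same way, the trace of $+1$ surgery with its orientation reversed is a negative definite cobordism from $Y_1$ to $S^3$. It gives
\[
(S^3,K)\sim(Y_{-1}\#Y_1,K)\sim(Y_{-1}\#Y_1,K_1^*)\le(Y_{-1},\OO).
\]

It remains to see that $(Y_{-1},\OO)\sim(Y_1,\OO)$. By~\eqref{E:add} we have $d(Y_2)=2d(Y_1)$, while $d(Y_2)=d(Y_1)$ for every knot~\cite{nw}. So $d(Y_2)=0$, as observed in~\cite[Theorem~3.5]{rs}. Hendricks, Hom, Stoffregen and Zemke~\cite[Proposition~1.7(3)]{hhsz} proved that $1/2$ surgery on any knot in $S^3$ satisfies $\dl=d$ and $\du=0$. Therefore $\dl(Y_2)=\du(Y_2)=0$, and the local class of $Y_2$ is trivial. By~\eqref{E:add}, $Y_1$ is $\Z_2$-homology cobordant to $Y_{-1}\#Y_2$, and so is locally equivalent to $Y_{-1}$. Lemma~\ref{L:unknot} finishes the proof.
\end{proof}

The last step uses the fact that $K$ lies in $S^3$. It combines the passage to a minimal summand in~\cite{hhl} with a rank count of the kind used in~\cite{hll}.

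\begin{theorem}\label{T:involutive}
If $P(K)$ is $2$-concordant to a split link, then $(S^3,K)\sim(S^3,\OO)$.
\end{theorem}

\begin{proof}
Let $\CC=\CC(S^3,K)$ and $\mathcal D=\CC(Y_1,\OO)$. By Lemma~\ref{L:unknot}, after cancelling acyclic summands in $CF^-(Y_1)$ we may assume that $\partial\mathcal D\subset UV\mathcal D$. Proposition~\ref{P:squeeze} gives local maps $f\colon\CC\to\mathcal D$ and $g\colon\mathcal D\to\CC$.

The complex $\CC$ has only finitely many endomorphisms that preserve both gradings, so some power $e=(gf)^n$ with $n\ge1$ is idempotent. Its image $\CC'$ is a direct summand of $\CC$, and is a free complex. It is nonzero because $e$ is a local map. For $x\in\CC'$ we have
\[
\partial x=e(gf)^{n-1}g\bigl(\partial f(x)\bigr)\in UV\CC'.
\]
So setting $(U,V)=(0,1)$ turns $\CC'$ into a summand of $\widehat{CF}(S^3)$ with zero differential. Since $\widehat{HF}(S^3)=\F$ lies in grading zero, $\CC'$ has rank one, and its generator has first grading zero. Setting $(U,V)=(1,0)$ shows that the second grading is also zero. Thus $\CC'\cong\RR$, with zero differential.

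Let $i\colon\RR\to\CC$ and $\pi\colon\CC\to\RR$ be the inclusion and projection, so that $i\pi=e$. Both induce isomorphisms on homology after $U$ and $V$ are inverted. Hence the skew map $\pi\iota_Ki$ is nonzero, and for grading reasons it must be $\iota_\OO$. Since $e$ commutes with $\iota_K$ up to homotopy,
\[
\iota_Ki=\iota_Kei\simeq e\iota_Ki=i\iota_\OO
\qquad\text{and}\qquad
\pi\iota_K=\pi e\iota_K\simeq\pi\iota_Ke=\iota_\OO\pi .
\]
So $i$ and $\pi$ are local maps.
\end{proof}

This completes the proof of Theorem~\ref{T:main}.

\section{Bing doubles}\label{S:bing}

The passage from $B(K)$ to $P(K)$ uses the covering link found by Cha, Livingston and Ruberman~\cite[\S3]{clr}. We recall the argument, which appears for $p=2$ in~\cite[\S4]{rs}, to make clear that it works for every prime.

\begin{proof}[Proof of Theorem~\ref{T:bing}]
If $P(K)$ is $p$-concordant to a split link, then $B(K)$ is $p$-slice by Proposition~\ref{P:satellite}.

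For the converse, let $B_1\cup B_2\cup\eta$ be the Borromean rings. Then $B(K)$ is obtained from $B_1\cup B_2$ by infection along $\eta$, that is, by tying the strands that pass through $\eta$ into $K$. Choose a power $n\ge3$ of $p$. The $n$-fold cover branched along $B_1$ is $S^3$, and in it the lifts of $B_2$ and $\eta$ alternate around a closed chain of $2n$ circles. Keep two consecutive lifts of $B_2$. One lift of $\eta$ encircles both of them. As $n\ge3$, two other lifts of $\eta$ are meridians, one for each component, and the remaining lifts are split off. After infection, and up to the orientations of the components, we obtain a link $P(K)\#(J_1\sqcup J_2)$, where each $J_i$ is $K$ or $K^r$.

Suppose $B(K)$ bounds disjoint disks in a $\Z_p$-homology ball. The $n$-fold cover branched along the first disk is again a $\Z_p$-homology ball, and the second disk lifts to $n$ disjoint disks. So $P(K)\#(J_1\sqcup J_2)$ is $p$-slice. Tying in $-J_1$ and $-J_2$ shows that $P(K)$ is $p$-concordant to the split link $-J_1\sqcup-J_2$.

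If $B(K)$ is slice, this holds for every $p$. The last assertion of the theorem then follows from Proposition~\ref{P:odd} and Theorems~\ref{T:metabolizer} and~\ref{T:involutive}.
\end{proof}

\section{Knots of order two}\label{S:two}

A negative amphichiral knot has order at most two in the concordance group, so the homomorphisms $\tau$, $s$ and $\delta_{2^n}$ vanish on it. It is also rationally slice~\cite{dls}. This implies that $V_0$ vanishes for the knot and its mirror~\cite{kw}, and hence that the normalized $d$-invariants of all nonzero surgeries vanish~\cite{nw}. The double branched cover can still detect such a knot.

\begin{proof}[Proof of Theorem~\ref{T:examples}]
Hedden, Kim and Livingston~\cite{hkl} construct an infinite family of pairwise non-concordant knots, denoted $K_{D_{k_n},n}\#K_{U,n}$, that are topologically slice and negative amphichiral. By the preceding paragraph they satisfy (1). It is shown in~\cite[\S3]{hkl} that, for each of these knots, every metabolizer of $H_1(M_2(K))$ contains an element $x$ with $d(M_2(K),\s_0+x)\ne0$. Parts (2) and (3) follow from Theorems~\ref{T:main}(3) and~\ref{T:bing}.
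\end{proof}

For the corollary we use two results of Lisca~\cite{lisca1,lisca2}. The first is the inductive step in his classification, which is applied in the same way in~\cite[\S\S3--4]{al}. Let $Y\neq S^3$ be a connected sum of lens spaces, and consider the negative definite linear plumbings bounded by $Y$ and by $-Y$. If each of the two intersection lattices embeds in the diagonal lattice of the same rank, then one of the summands of $Y$, or a sum of two of them, bounds a rational homology ball. The second result is that a connected sum of two-bridge knots is slice if its double branched cover bounds a rational homology ball. The route from $d$-invariants to lattice embeddings below follows Greene~\cite{greene}, who treats a single lens space.

\begin{proof}[Proof of Corollary~\ref{C:bridge}]
If $K$ is slice, then $P(K)$ and $B(K)$ are slice. Conversely, suppose that $P(K)$ is concordant to a split link or that $B(K)$ is slice. By Theorems~\ref{T:main} and~\ref{T:bing}, the manifold $Y=M_2(K)$ has a metabolizer $G$ with $d(Y,\s_0+x)=0$ for $x\in G$. Here $\s_0$ is the spin structure. We show, by induction on the number of summands, that any connected sum $Y$ of lens spaces of odd order with this property bounds a rational homology ball.

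Let $\Gamma_0$ be the negative definite plumbing lattice of $Y$, of rank $n$. The subgroup $G\subset\Gamma_0^*/\Gamma_0$ determines a unimodular lattice $\Gamma\supset\Gamma_0$. A characteristic vector $\xi$ of $\Gamma$ is the first Chern class of a \spinc\ structure on the plumbing. The restriction of this structure to $Y$ has first Chern class in $G$, so it lies in $\s_0+G$, because $|H_1(Y)|$ is odd. By~\cite[Theorem~9.6]{os}, $\xi^2+n\le0$. Elkies~\cite{elkies} proved that a negative definite unimodular lattice in which every characteristic vector satisfies this inequality is diagonal. So $\Gamma_0$ embeds in the diagonal lattice of rank $n$. The same argument applies to $-Y$.

By Lisca's first result, $Y=Y'\#Y''$, where $Y'\ne S^3$ bounds a rational homology ball. The \spinc\ structures on $Y'$ that extend over the ball form a coset of a metabolizer $G'$. This coset has odd cardinality and is preserved by conjugation, so it contains the spin structure. The subgroup
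\[
G''=\{\,y\in H_1(Y'') : (x,y)\in G\text{ for some }x\in G'\,\}
\]
is a metabolizer for $Y''$, being the reduction of $G$ by the isotropic subgroup $G'\oplus0$. By additivity, $d(Y'',\s_0+y)=0$ for $y\in G''$. By induction $Y''$ bounds a rational homology ball, and hence so does $Y$. Lisca's second result now shows that $K$ is slice.
\end{proof}

\end{document}
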